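\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Cor}[Main]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Lem]{Definition}
\newtheorem{Rk}[Lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Symplectic fibrations and the universal vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perutz used the abelian vortex equations to construct closed, fibrewise K\"ahler two-forms on relative symmetric products of surface-fibrations, and computed their cohomology classes. We give a short proof of his theorem, which includes the Manton--Nasir formula.

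The form is a fibre integral built from a connection extending a family of vortices. The vortex equations make the integral independent of the extension, so no universal connection has to be constructed and no gauge has to be fixed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Relative symmetric products}
Let $X\to S$ be a smooth fibre bundle whose fibres $X_s$ are closed, connected, oriented surfaces, and let $r\geq 1$. The {\bf relative symmetric product} $\sym^r_S(X)\to S$ has as its fibre over $s$ the space $\sym^r(X_s)$ of effective divisors of degree $r$ on $X_s$.

\subsubsection{Smooth structures}
Fix a complex structure $j$ on the vertical tangent bundle of $X$, inducing the given orientation. Every point of $X$ has a neighbourhood with coordinates $(s,z)$, where $s$ is a coordinate system on $S$ and $z$ is holomorphic on each fibre \cite{DS}. Choose disjoint charts of this kind about the points of a divisor. The part of a nearby divisor lying in one such chart is the set of roots of a monic polynomial in $z$. The coefficients of these polynomials, together with $s$, are by definition smooth coordinates on $\sym^r_S(X)=\sym^r_S(X;j)$.

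\subsubsection{K\"ahler forms}
Let $\Sigma$ be a closed Riemann surface with area form $\omega$, and suppose that $\int_\Sigma\tau\omega>2\pi r$. Then $\sym^r(\Sigma)$ is the moduli space of vortices with parameter $\tau$, and so has a K\"ahler form $\sigma_\tau$ (see Section \ref{review}). The problem is to assemble these forms into a closed form when the surface moves in a family.

\begin{Defn}
A {\bf locally Hamiltonian fibration} (LHF) is a smooth fibre bundle with a closed two-form on its total space which is symplectic on every fibre.
\end{Defn}

\subsection{Statement of results}
Put $M=\sym^r_S(X;j)$ and $Y=M\times_S X$, and let $p\colon Y\to M$ be the projection. Forms and classes on $X$ will be pulled back to $Y$ without change of notation. The universal divisor $\Delta=\{(D,x)\in Y: x\in D\}$ has a dual class $\delta\in H^2(Y;\Z)$. For a cohomology class $c$ on $X$, set
\[ c^{[k]}=p_!\,(c\smile\delta^k). \]
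We shall prove the following form of \cite[Theorem 1]{Per}.

\begin{Main}\label{main}
Let $\Omega$ be a closed two-form on $X$ which is positive on the fibres, and let $\tau$ be a real number with $\int_{X_s}\tau\Omega>2\pi r$ for all $s$. The data $(\Omega,j,\tau)$ canonically determine a closed two-form $v$ on $\sym^r_S(X;j)$ with these properties:
\begin{enumerate}
\item[(a)] its formation commutes with any smooth base change $S'\to S$;
\item[(b)] it restricts to the vortex K\"ahler form $\sigma_\tau$ on each $\sym^r(X_s)$, and hence makes $\sym^r_S(X;j)\to S$ an LHF;
\item[(c)] $[v]=2\pi\big([\tau\Omega]^{[1]}-\pi\,1^{[2]}\big)$ in $H^2(\sym^r_S(X);\R)$.
\end{enumerate}
\end{Main}

The statement in \cite{Per} takes as further input a hermitian line bundle on $X$ and a reference connection on it. Neither is needed here. Our form is given by \eqref{v} below, and Section \ref{compare} compares it with those of Perutz and Salamon.

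The proof uses the constancy of $\tau$ only to know that $\tau\Omega$ is closed. So when $S$ is a point and $X=\Sigma$, we may take $\tau$ to be a function. In that case let $\{\alpha^i,\beta^i\}$ be a symplectic basis of $H^1(\Sigma;\Z)$, with $\alpha^i\beta^i=e$ the orientation class. The K\"unneth decomposition
\[ \delta=\eta+\sum_i(\xi_i\,\alpha^i+\xi_i'\,\beta^i)+re \]
defines the usual classes $\eta$ and $\theta=\sum_i\xi_i\xi_i'$ in $H^2(\sym^r(\Sigma);\Z)$.

\begin{Cor}[{Manton--Nasir \cite{MN}; \cite[Theorem 3]{Per}}]
One has
\[ \frac1{2\pi}[\sigma_\tau]=\Big(\int_\Sigma\tau\omega\Big)\eta+2\pi(\theta-r\eta). \]
\end{Cor}
\begin{proof}
The map $p_!$ extracts the coefficient of $e$. In $[\tau\omega]\delta$ this coefficient is $(\int_\Sigma\tau\omega)\eta$. In $\delta^2$ it is $2r\eta-2\theta$, since $\xi_i\alpha^i\xi_i'\beta^i=-\xi_i\xi_i'e$. Now apply (b) and (c).
\end{proof}

\subsection{Earlier work}
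Manton and Nasir derived their formula from Samols's local expression for the vortex metric \cite{Sam}. Salamon \cite{Sal} constructed the closed form for fibrations over the circle, with a view to Floer homology; see also \cite{Ush}. The general theorem, and the idea of integrating characteristic forms of the universal line bundle over the surface, are due to Perutz \cite{Per}. His proof builds a connection on that bundle over an infinite-dimensional orbit space, by Coulomb gauge-fixing, and computes its curvature with a Green's operator.

The shape of our formula \eqref{v} is also known. For vortices on a fixed manifold, integrals of this kind appear in Biswas--Schumacher \cite[Proposition 7.1]{BS}, Baptista \cite[Theorem 2.1]{Bap} and Okonek--Teleman \cite{OT}. Each of these works with a distinguished connection: the Chern connection of a holomorphic family in \cite{BS}, and the gauge-fixed universal connection in \cite{Bap,OT}. The moment map equation enters the calculations of \cite{Per,Bap} to cancel a term in the curvature of the universal connection.

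We use that equation instead to show, by the usual transgression formula, that \emph{every connection extending the vortices gives the same form} (Lemma \ref{indep}). One can therefore use an arbitrary global connection to find the cohomology class, and a local product connection to evaluate the form. For the product connection, the integrand is simply the one that defines $\sigma_\tau$. The universal connection and its curvature are no longer needed, and letting the surface vary takes no further calculation.

\section{The vortex equations}

\subsection{Review of the moduli space}\label{review}
Let $(\Sigma,j,\omega)$ be a closed, connected Riemann surface with an area form, and let $L\to\Sigma$ be a hermitian line bundle of degree $r$. Hermitian products are conjugate-linear in the first variable. A {\bf vortex} is a unitary connection $A$ on $L$ together with a section $\psi$, satisfying
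\begin{equation}\label{vortex}
\bar\partial_A\psi=0,\qquad \ii F_A+\tfrac12|\psi|^2\omega=\tau\omega .
\end{equation}
The second equation is the moment map equation for the action of the gauge group on pairs $(A,\psi)$, with respect to the symplectic form
\begin{equation}\label{sigma}
\sigma\big((a_1,\phi_1),(a_2,\phi_2)\big)=\int_\Sigma \ii a_1\wedge\ii a_2+\im\langle\phi_1,\phi_2\rangle\,\omega .
\end{equation}

We recall the classical facts that give meaning to Theorem \ref{main}; see \cite{Bra,GP}. If $\int_\Sigma\tau\omega>2\pi r$, then taking the divisor of $\psi$ identifies the space of vortices modulo gauge with $\sym^r(\Sigma)$. The restriction of $\sigma$ to the space of vortices descends to a K\"ahler form on the quotient, and this is the definition of $\sigma_\tau$. Thus, if $t\mapsto(A_t,\psi_t)$ is a smooth family of vortices parametrised by an open set $U\subset\sym^r(\Sigma)$, and $\psi_t$ has divisor $t$, then $\sigma_\tau|_U$ is the pullback of $\sigma$ by this family.

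The existence and uniqueness of the vortex with a given divisor amount to the following result, which we use in its scalar form.

\begin{Prop}[{Kazdan--Warner \cite[\S10]{KW}; see \cite[\S4]{Bra}}]\label{KW}
Let $w$ and $g$ be smooth functions on $\Sigma$ with $w\geq0$, $w\not\equiv0$ and $\int_\Sigma g\,\omega>0$. Then there is exactly one smooth function $u$ such that $d^*du+we^u=g$.
\end{Prop}

(One reduces to constant $g$, the case in \cite{KW}, by subtracting from $u$ a solution of a Poisson equation.)

\subsection{The two-form of a family of vortices}\label{family}
In this subsection $p\colon Y\to M$ is any smooth bundle of closed oriented surfaces $Y_m$, with a vertical complex structure and a closed two-form $\Omega$ positive on the fibres. Integration over the fibres is written $p_*$. It commutes with $d$ and with base change, and induces $p_!$ on cohomology.

\begin{Defn}
A {\bf family of vortices} consists of a hermitian line bundle $\LL\to Y$, a smooth section $\Psi$, and unitary connections $A_m$ on $\LL|_{Y_m}$ depending smoothly on $m$, such that each pair $(A_m,\Psi|_{Y_m})$ solves \eqref{vortex} with $\omega=\Omega|_{Y_m}$. An {\bf extension} is a unitary connection $\nabla$ on $\LL$ which restricts to $A_m$ on every $Y_m$.
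\end{Defn}

Extensions exist locally, and hence globally by a partition of unity. Given one, put
\[ f=\ii F_\nabla,\qquad \lambda=\tfrac12\im\langle\Psi,\nabla\Psi\rangle , \]
and define a two-form on $M$ by
\begin{equation}\label{v}
v=p_*\Big(f\wedge\big(\tau\Omega-\tfrac12f\big)+d(\lambda\wedge\Omega)\Big).
\end{equation}
The integrand is closed, its last term is exact, and $[f]=2\pi c_1(\LL)$. Therefore $v$ is closed, and
\begin{equation}\label{class}
[v]=2\pi\,p_!\big([\tau\Omega]\,c_1(\LL)-\pi\,c_1(\LL)^2\big).
\end{equation}

\begin{Lem}\label{indep}
The form $v$ does not depend on the extension $\nabla$. Consequently its formation commutes with pullback of the family along any smooth map $M'\to M$.
\end{Lem}
\begin{proof}
Any other extension is $\nabla-\ii b$, where $b$ is a real one-form restricting to zero on each $Y_m$. Passing to it replaces $f$ by $f+db$ and $\lambda$ by $\lambda-\frac12|\Psi|^2b$. So the integrand in \eqref{v} changes by $d(b\wedge\mu)$, where
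\[ \mu=\big(\tau\Omega-f-\tfrac12|\Psi|^2\Omega\big)-\tfrac12\,db . \]
The bracket restricts to zero on each $Y_m$ by \eqref{vortex}, and $db$ does so because $b$ does. Hence, for any vector field $\xi$ along $Y_m$, the form
\[ \iota_\xi(b\wedge\mu)=b(\xi)\,\mu-b\wedge\iota_\xi\mu \]
restricts to zero on $Y_m$. It follows that $p_*(b\wedge\mu)=0$, so $v$ changes by $d\,p_*(b\wedge\mu)=0$. The last assertion holds because the pullback of an extension is an extension.
\end{proof}

\begin{Lem}\label{product}
Suppose that $Y=U\times\Sigma$ with $U\subset\R^n$ open, and that $\Omega$ and $\LL$ are the pullbacks of $\omega$ and of a hermitian line bundle $L\to\Sigma$. Regard the family as a map $t\mapsto(A_t,\psi_t)$ from $U$ to pairs on $L$. Then $v$ is the pullback of $\sigma$ by this map.
\end{Lem}
\begin{proof}
By Lemma \ref{indep} we may use the extension $\nabla=d_U+d_{A_t}$, which differentiates in the $U$-directions in the ordinary way. Write $a_k=\partial A_t/\partial t_k$ and $\phi_k=\partial\psi_t/\partial t_k$. Then
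\[ f=\ii F_{A_t}+\sum_k dt_k\wedge\ii a_k,\qquad
\lambda\wedge\omega=\tfrac12\sum_l\im\langle\psi_t,\phi_l\rangle\,dt_l\wedge\omega . \]
A form of degree greater than two along $\Sigma$ is zero. So $f\wedge\omega=0$, and
\begin{align*}
-\tfrac12f\wedge f&=\tfrac12\sum_{k,l}dt_k\wedge dt_l\wedge\ii a_k\wedge\ii a_l,\\
d(\lambda\wedge\omega)&=\tfrac12\sum_{k,l}dt_k\wedge dt_l\wedge\im\langle\phi_k,\phi_l\rangle\,\omega ;
\end{align*}
the second derivatives of $\psi_t$ drop out by symmetry. Adding and integrating over $\Sigma$ gives $v(\partial_k,\partial_l)=\sigma\big((a_k,\phi_k),(a_l,\phi_l)\big)$.
\end{proof}

\section{Families of vortex moduli spaces}

\subsection{Construction of the universal vortex}
We return to $M=\sym^r_S(X;j)$ and $Y=M\times_SX$. The fibre $Y_D$ of $p$ over a divisor $D$ on $X_s$ is the surface $X_s$. We must check that the vortices belonging to the various divisors form a smooth family. The argument is the standard one for smooth dependence on parameters (compare \cite[\S4]{BS}).

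\begin{Lem}\label{universal}
There is a canonical family of vortices on $Y\to M$ in which $\Psi|_{Y_D}$ has divisor $D$ for every $D$. It satisfies $c_1(\LL)=\delta$, and its formation commutes with base change $S'\to S$.
\end{Lem}
\begin{proof}
We take $\LL=\mathcal O(\Delta)$, defined as follows. Near a point $(D,x)$ at which $x$ has multiplicity $n\geq0$ in $D$, the divisor $\Delta$ is cut out by the function
\[ P=z^n+c_1z^{n-1}+\dots+c_n , \]
where the $c_i$ are among the coordinates on $M$. On each fibre, the ratio of two such functions is holomorphic and nowhere zero. The ratio is smooth in all variables, by Cauchy's formula on a small circle avoiding the divisor. These ratios are the transition functions of a smooth line bundle $\LL$, holomorphic on each $Y_D$, and the functions $P$ define a section $\Psi$. This section is transverse to zero, since $\partial P/\partial c_n=1$ when $n\geq1$. Hence $c_1(\LL)=\delta$.

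It remains to find a hermitian metric on $\LL$ whose Chern connections $A_D$ along the fibres satisfy the second equation in \eqref{vortex}; the first then holds automatically. Start from any smooth metric $h_0$, with fibrewise Chern curvature $F_0$. The metric $e^uh_0$ has $\ii F=\ii F_0+\frac12(d^*du)\,\omega$ on $Y_D$, so the equation reads
\begin{equation}\label{scalar}
d^*du+we^u=g,\qquad\text{where}\quad w=|\Psi|_{h_0}^2,\quad g\,\omega=2(\tau\omega-\ii F_0).
\end{equation}
Since $\int g\,\omega=2(\int\tau\omega-2\pi r)>0$, Proposition \ref{KW} gives a unique solution $u_D$ on each $Y_D$.

To see that $u$ is smooth on $Y$, trivialise $p$ over a small open set $U\subset M$. For each $k\geq0$, the expression $d^*du+we^u-g$ defines a smooth map of Sobolev spaces $U\times L^2_{k+2}(\Sigma)\to L^2_k(\Sigma)$, whose zeros $(D,u)$ have $u$ smooth by elliptic regularity. Its derivative in $u$ at a zero is $d^*d+we^u$. This operator is elliptic, self-adjoint and strictly positive, hence invertible. By the implicit function theorem and uniqueness, $D\mapsto u_D$ is smooth as a map into every $L^2_{k+2}$. So $u$ is smooth, and so is the family $A_D$.

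Finally, uniqueness shows that the metric $e^uh_0$ is independent of $h_0$. The pair $(\LL,\Psi)$ commutes with base change by construction, and the metric does so by uniqueness again.
\end{proof}

\subsection{Relative symmetric products as locally Hamiltonian fibrations}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be the closed form \eqref{v} of the family in Lemma \ref{universal}. Lemmas \ref{indep} and \ref{universal} show that it is canonical and satisfies (a). Property (c) is \eqref{class} with $c_1(\LL)=\delta$.

For (b), we may assume by (a) that $S$ is a point, so that $Y=\sym^r(\Sigma)\times\Sigma$. Over a coordinate ball $U\subset\sym^r(\Sigma)$, identify $\LL$ unitarily with the pullback of a hermitian line bundle of degree $r$ on $\Sigma$. The family becomes a smooth map $t\mapsto(A_t,\psi_t)$ in which $\psi_t$ has divisor $t$. By Lemma \ref{product}, $v|_U$ is the pullback of $\sigma$ by this map, which is $\sigma_\tau|_U$ by definition.
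\end{proof}

\subsection{Comparison with the earlier constructions}\label{compare}
The following remarks are not needed for the proof.

\begin{Rk}
When $S$ is a circle, the flow along $\ker\Omega$ gives local trivialisations of $X$ in which $\Omega$ is pulled back from the fibre. Lemma \ref{product} does not require $j$ to be independent of $t$, so it applies in these trivialisations. It shows that $v$ is obtained from $\sigma$ by fibrewise symplectic reduction, which is how Salamon's form is defined \cite{Sal,Ush}.
\end{Rk}

\begin{Rk}
The connection of \cite[\S3.3]{Per}, formed with the $\Omega$-orthogonal horizontal distribution on $X$, restricts on the vortex fibration to one particular extension $\nabla$. Let $\xi$ be a tangent vector to $M$, let $\tilde\xi$ be its lift which is $\Omega$-orthogonal to the fibre of $p$, and put $\phi=\nabla_{\tilde\xi}\Psi$. The Coulomb condition defining $\nabla$ says that $\im\langle\Psi,\phi\rangle$ is the divergence of a one-form on that fibre. Hence
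\[ p_*(\lambda\wedge\Omega)(\xi)=\tfrac12\int\im\langle\Psi,\phi\rangle\,\omega=0, \]
and \eqref{v} reduces to $p_*\big(f\wedge(\tau\Omega-\frac12f)\big)$. This is Perutz's curvature integral, with its numerical factors normalised to give the class in (c). By Lemma \ref{indep}, that form itself, and not only its class, is independent of the line bundle and reference connection used to construct it.
\end{Rk}

\end{document}
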